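\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sm}[1]{{\color{blue}#1}}
\newcommand{\la}[1]{{\color{red}#1}}

\title{A short proof that the dyadic Bruhat intervals are hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg, Libedinsky, Plaza, Simental and Williamson proved that the
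dyadically well-distributed permutations in $S_{2^m}$ form a Bruhat interval
which is a hypercube of dimension $m2^{m-1}$. We give a short proof that uses
nothing about Bruhat order except its definition. The point is that the
permutations in $S_{2n}$ obtained by interleaving two elements of $S_n$ in pairs
form a convex copy of the poset $S_n\times S_n\times\{0,1\}^n$. The same
argument works in every base, and gives hypercubes of asymptotically maximal
dimension in every symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

Some intervals in the Bruhat order on $S_n$ are hypercubes, that is, they are
isomorphic to $Q_d=\{0,1\}^d$ with the coordinatewise order. The question of how
large $d$ can be goes back to Reading \cite{Reading}, who found examples with
$d$ close to $3n/2$. Ellenberg, Libedinsky, Plaza, Simental and Williamson
showed that $d$ can grow like $n\log n$. This paper gives a simpler proof of
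their theorem, whose terms are defined in \S\ref{sec:dwd}.

\begin{theorem}[{\cite[Theorem 1.1]{ELPSW}}]\label{thm:intro}
For every $m\geq 1$, the set $\D_m\subset S_{2^m}$ of dyadically
well-distributed permutations is a Bruhat interval, isomorphic as a poset to the
hypercube of dimension $m2^{m-1}$.
\end{theorem}

The proof also recovers the endpoints of the interval and the explicit
isomorphism found in \cite{ELPSW}.

\subsection{Background}

The original proof attaches a bit to each of $m2^{m-1}$ overlapping blocks of
the permutation matrix, and treats all of these bits at once. One inclusion
between $\D_m$ and the interval, and the monotonicity of the bits, come from
Ehresmann's criterion and inclusion--exclusion. A ``flip'' in one block is then
shown to preserve $\D_m$, to leave all other bits alone, and to change the
length by one. Further arguments compute the bits of the endpoints, and show
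that each choice of bits comes from exactly one permutation.

Elek \cite{Elek} has since shown that these intervals admit \emph{magic words},
which places them in a general construction of hypercube Richardson varieties.
His argument is an induction in which the endpoints are multiplied by simple
transpositions, subject to conditions on descents and Bruhat comparability.
(This description is based on excerpts of \cite{Elek}.) In other directions,
Gorsky, Kim and Sherman-Bennett \cite{GKS} proved that the associated closed
Richardson varieties are toric, and Klein \cite{Klein} proved that $S_{2^m}$
contains no hypercube interval of larger dimension.

\subsection{Methodology}

We look at one scale at a time. The conditions defining $\D_{m+1}$ at a single
scale cut out a set of \emph{balanced} permutations in $S_{2n}$, where $n=2^m$.
By listing the transpositions which preserve balance, we see that this set is a
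convex copy of $S_n\times S_n\times Q_n$. The conditions at the other scales say
that the first two coordinates lie in $\D_m$. Hence
\begin{equation}\label{eq:recursion}
\D_{m+1}\cong \D_m\times\D_m\times Q_{2^m}
\end{equation}
as posets, and the theorem follows by induction. No comparison criterion for
Bruhat order is needed, nor any reduced word or length computation. Bits at
different scales are independent by construction, so overlapping blocks never
have to be compared.

The ingredients have precedents. At the level of sets, \eqref{eq:recursion} is
known in the theory of $(0,m,2)$-nets: it is the recursive construction of
Leobacher, Pillichshammer and Schell \cite{LPS}. The resulting count is due to
Xiao (see \cite[\S3.1]{ELPSW}, and also \cite{BF}). Interleaving is used in
\cite{ELPSW} to define the bottom element of $\D_m$, and our convexity argument
is a one-scale form of the squeeze used there to show that the interval lies in
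$\D_m$. Finally, the balanced permutations form a parabolic double coset, and
such cosets are well known to be Bruhat intervals (see \cite{Kobayashi,BKPST}).
What we add is the observation that the recursion respects Bruhat order for an
elementary reason, and that this alone proves the theorem. None of these results
is assumed: \S\ref{sec:dwd} contains the entire proof. Two extensions are given
in \S\ref{sec:extensions}.

\section{Dyadically well-distributed permutations}\label{sec:dwd}

We first describe $\D_{m+1}$ as a set in terms of $\D_m$, and then show that
this description is compatible with Bruhat order.

\subsection{Definitions and basic properties}

Put $[n]=\{0,\dots,n-1\}$. We write a permutation $\pi\in S_n$ of $[n]$ as the
list of its \emph{entries} $(\pi(0),\dots,\pi(n-1))$.

\begin{definition}
An \emph{up-swap} exchanges two entries of a permutation, not necessarily
adjacent, of which the smaller was on the left. In the \emph{Bruhat order},
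$\pi\leq\pi'$ means that some sequence of up-swaps, possibly empty, leads from
$\pi$ to $\pi'$. We write $[x,y]=\{\pi\mid x\leq\pi\leq y\}$.
\end{definition}

This is the usual definition, as the up-swaps are exactly the transpositions
which increase the number of inversions \cite[\S2.1]{BB}. Subsets of $S_n$ carry
the induced order, and products of posets are ordered coordinatewise.

\begin{definition}[\cite{ELPSW}]\label{def:dwd}
Let $m\geq0$. A \emph{basic $k$-interval} of $[2^m]$ is a subset of the form
$\{c2^k,\dots,(c+1)2^k-1\}$ with $c$ an integer. A permutation $\pi\in S_{2^m}$
is \emph{dyadically well-distributed} if
\begin{equation}\label{eq:dwd}
\#\{i\in S\mid \pi(i)\in T\}=1
\end{equation}
whenever $0\leq k\leq m$, $S$ is a basic $k$-interval and $T$ is a basic
$(m-k)$-interval. These permutations form the set $\D_m$.
\end{definition}

\begin{definition}
Let $\pi\in S_{2n}$. Call an entry \emph{small} if it is less than $n$, and
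\emph{large} otherwise. For $j\in[n]$, call the positions $2j$ and $2j+1$
\emph{pair $j$}. We say that $\pi$ is \emph{balanced} if each pair holds one
small and one large entry, and we write $\B_n$ for the set of balanced
permutations.
\end{definition}

Given $\pi\in\B_n$, let $u(j)$ be the small entry and $n+v(j)$ the large entry
in pair $j$. Put $\varepsilon_j=0$ if the small one comes first, and
$\varepsilon_j=1$ otherwise. These data can be chosen freely and determine
$\pi$, so we have a bijection
\[
\Phi\colon\B_n\longrightarrow S_n\times S_n\times Q_n,
\qquad \pi\longmapsto(u,v,\varepsilon).
\]

\begin{example}
For
$\pi=(\la6,\sm1\mid\sm3,\la4\mid\sm0,\la7\mid\la5,\sm2)\in\B_4$ we have
\[
u=(\sm1,\sm3,\sm0,\sm2),\qquad v=(\la2,\la0,\la3,\la1),\qquad
\varepsilon=(1,0,0,1).
\]
\end{example}

\begin{lemma}\label{lem:set}
If $n=2^m$, then $\D_{m+1}=\Phi^{-1}(\D_m\times\D_m\times Q_n)$.
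\end{lemma}

\begin{proof}
Consider the conditions \eqref{eq:dwd} on $\pi\in S_{2n}$. Those with $|S|=1$
always hold, and those with $|S|=2$ say that $\pi$ is balanced. So suppose that
$\pi$ is balanced, and let $0\leq k\leq m$. The basic $(k+1)$-intervals $S$ of
$[2n]$ are the unions of the pairs indexed by a basic $k$-interval $S'$ of
$[n]$. The basic $(m-k)$-intervals of $[2n]$ are the sets $T'$ and $n+T'$, where
$T'$ is a basic $(m-k)$-interval of $[n]$. The conditions on $\pi$ for $(S,T')$
and $(S,n+T')$ are the conditions for $(S',T')$ on $u$ and on $v$, respectively.
\end{proof}

\subsection{The Bruhat hypercube}

The next lemma holds for every $n\geq1$.

\begin{lemma}\label{lem:order}\leavevmode
\begin{enumerate}
\item\label{it:convex} A sequence of up-swaps which starts and ends in $\B_n$
stays in $\B_n$. In particular, $[x,y]\subset\B_n$ for all $x,y\in\B_n$.
\item\label{it:iso} The map $\Phi$ is an isomorphism of posets.
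\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:convex}) For $0\leq j\leq n$, let $c_j(\pi)$ be the number of large
entries in the first $2j$ positions of $\pi\in S_{2n}$. Then $\pi$ is balanced
if and only if $c_j(\pi)=j$ for all $j$. An up-swap moves the greater of its two
entries to the left, so it cannot decrease $c_j$. If $c_j=j$ at both ends of the
sequence, it follows that $c_j=j$ throughout.

(\ref{it:iso}) Exchange two entries of a balanced permutation $\pi$. If one is
small, the other is large, and they lie in different pairs, the result is not
balanced. In the remaining cases it is balanced, and $(u,v,\varepsilon)$ changes
as follows.
\begin{itemize}
\item If both entries are small, only $u$ changes, by the exchange of the same
two entries. This is an up-swap of $\pi$ exactly when it is an up-swap of $u$.
\item If both are large, the same holds for the corresponding entries of $v$.
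\item If both lie in pair $j$, only $\varepsilon_j$ changes. This is an up-swap
exactly when $\varepsilon_j$ goes from $0$ to $1$.
\end{itemize}
Thus $\Phi$ matches the up-swaps within $\B_n$ with the steps that generate the
order on $S_n\times S_n\times Q_n$. By (\ref{it:convex}), the up-swaps within
$\B_n$ generate the order on $\B_n$.
\end{proof}

Starting from $x_0=y_0=(0)\in S_1$, define
\[
x_{m+1}=\Phi^{-1}\bigl(x_m,x_m,(0,\dots,0)\bigr),\qquad
y_{m+1}=\Phi^{-1}\bigl(y_m,y_m,(1,\dots,1)\bigr).
\]
The following is Theorem~\ref{thm:intro} with the endpoints made explicit.

\begin{theorem}\label{thm:main}
For all $m\geq0$ we have $\D_m=[x_m,y_m]\cong Q_{m2^{m-1}}$.
\end{theorem}

\begin{proof}
For $m=0$ all three posets are a point. Assume the statement for $m$, and put
$n=2^m$. Then $\D_m\times\D_m\times Q_n$ is the interval from $\Phi(x_{m+1})$ to
$\Phi(y_{m+1})$ in $S_n\times S_n\times Q_n$, and it is a hypercube of dimension
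$2\cdot m2^{m-1}+2^m=(m+1)2^m$. By Lemma~\ref{lem:order}, $\Phi^{-1}$ maps it
isomorphically onto
\[
[x_{m+1},y_{m+1}]\cap\B_n=[x_{m+1},y_{m+1}].
\]
By Lemma~\ref{lem:set}, this image is $\D_{m+1}$.
\end{proof}

\begin{remark}
The endpoints are those of \cite{ELPSW}: the recursion for $x_m$ is the one used
there, and by induction $y_m$ is $x_m$ read backwards.

The isomorphism is also the same. In \cite{ELPSW} there is one coordinate for
each pair of basic intervals $(S,T)$ of $[2^m]$ with $|S||T|=2^{m+1}$, which
records whether the two entries with positions in $S$ and values in $T$ are
inverted. For $\pi\in\D_{m+1}$, the coordinates with $|S|=2$ are the
$\varepsilon_j$. The others become the coordinates of $u$ and $v$ on passing
from $S$ to $S'$ as in the proof of Lemma~\ref{lem:set}.
\end{remark}

\section{Extensions and applications}\label{sec:extensions}

Neither the base $2$ nor the restriction to powers of the base is essential to
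the argument.

\subsection{Other bases}

For $t\geq2$, define $\D_m^{(t)}\subset S_{t^m}$ by replacing $2$ with $t$ in
Definition~\ref{def:dwd}. The following is stated in \cite[\S3.2]{ELPSW}, with
an indication of how to adapt the original proof.

\begin{prop}
The set $\D_m^{(t)}$ is a Bruhat interval isomorphic to $(S_t)^{mt^{m-1}}$.
\end{prop}

\begin{proof}
Cut the positions of $\pi\in S_{tn}$ into $n$ consecutive groups of size $t$,
and give the entry $a$ the color $\lfloor a/n\rfloor\in[t]$. Call $\pi$ balanced
if each group holds each color once. In that case, let $rn+u_r(j)$ be the entry
of color $r$ in group $j$, and let $\sigma_j\in S_t$ list the colors in group
$j$ from left to right. This gives a bijection from the balanced permutations to
$(S_n)^t\times(S_t)^n$.

An up-swap cannot decrease the number of entries of color at least $r$ in the
first $j$ groups, and $\pi$ is balanced exactly when this number is $j(t-r)$ for
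all $j$ and $r$. So a sequence of up-swaps with balanced ends is balanced
throughout. An exchange preserves balance exactly when its two entries share a
color $r$ or a group $j$. It then changes only $u_r$ or only $\sigma_j$, and it
is an up-swap exactly when it is one in that factor. Hence the bijection is an
isomorphism of posets, and intervals of the product correspond to Bruhat
intervals.

Now let $n=t^m$. The proof of Lemma~\ref{lem:set}, with groups in place of pairs
and the sets $rn+T'$ in place of $T'$ and $n+T'$, shows that
$\pi\in\D_{m+1}^{(t)}$ if and only if $\pi$ is balanced and every $u_r$ lies in
$\D_m^{(t)}$. By induction from $m=0$, the set $\D_{m+1}^{(t)}$ is an interval,
isomorphic to a product of $t\cdot mt^{m-1}+t^m=(m+1)t^m$ copies of $S_t$.
\end{proof}

\subsection{Hypercubes in every symmetric group}

Lemma~\ref{lem:order} can be applied to any two intervals.

\begin{prop}\label{prop:product}
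Let $n\geq1$ and $p\in\{n,n+1\}$. If $I\subset S_p$ and $J\subset S_n$ are
Bruhat intervals, then $S_{p+n}$ has a Bruhat interval isomorphic to
$I\times J\times Q_n$.
\end{prop}

\begin{proof}
For $p=n$, take $\Phi^{-1}(I\times J\times Q_n)$ and apply
Lemma~\ref{lem:order}. For $p=n+1$, call the entries less than $p$ small and
leave the last position unpaired. The last entry of a balanced permutation is
then small, and we take it as the last entry of $u\in S_{p}$. Exchanging it with
a large entry destroys balance, and the rest of the proof of
Lemma~\ref{lem:order} is unchanged.
\end{proof}

Let $q(N)$ be the largest dimension of a hypercube interval in $S_N$, and let
$b(N)$ be the total number of ones in the binary expansions of $0,\dots,N-1$.
Klein proved that $q(N)\leq\frac N2\log_2N$ for all $N\geq1$
\cite[Corollary 6.1]{Klein}.

\begin{cor}
We have $q(N)\geq b(N)$ for all $N\geq1$, and $q(N)=\frac N2\log_2N+O(N)$.
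\end{cor}

\begin{proof}
For $N\geq2$, Proposition~\ref{prop:product} gives
\[
q(N)\geq q(\lceil N/2\rceil)+q(\lfloor N/2\rfloor)+\lfloor N/2\rfloor.
\]
Separating even from odd numbers shows that $b$ satisfies this recursion with
equality. Since $q(1)=b(1)=0$, we get $q(N)\geq b(N)$. The binary digit of
weight $2^k$ equals $1$ for at least $N/2-2^k$ elements of $[N]$. Summing over
$0\leq k<\lfloor\log_2N\rfloor$ gives $b(N)\geq\frac N2\log_2N-\frac32N$, and
Klein's bound completes the proof.
\end{proof}

The inequality can be strict, since $q(10)=16$ and $b(10)=15$
\cite[\S6]{Klein}.

\begin{thebibliography}{99}

\bibitem{BKPST}
S.~C. Billey, M.~Konvalinka, T.~K. Petersen, W.~Slofstra and B.~E. Tenner,
\emph{Parabolic double cosets in Coxeter groups},
Electron. J. Combin. \textbf{25} (2018), no.~1, Paper 1.23.

\bibitem{BF}
D.~Bilyk and N.~Feldheim,
\emph{The two-dimensional small ball inequality and binary nets},
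arXiv:1511.07326.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Elek}
B.~Elek,
\emph{Hypercube Richardson varieties from magic words},
arXiv:2610.22730.

\bibitem{ELPSW}
J.~Ellenberg, N.~Libedinsky, D.~Plaza, J.~Simental and G.~Williamson,
\emph{Bruhat intervals that are large hypercubes},
arXiv:2601.01235.

\bibitem{GKS}
E.~Gorsky, S.~Kim and M.~Sherman-Bennett,
\emph{Unexpected toric Richardson varieties},
arXiv:2603.29260.

\bibitem{Klein}
F.~Klein,
\emph{The dyadic Bruhat hypercubes are optimal},
arXiv:2612.04841.

\bibitem{Kobayashi}
M.~Kobayashi,
\emph{Two-sided structure of double cosets in Coxeter groups},
preprint, 2011.

\bibitem{LPS}
G.~Leobacher, F.~Pillichshammer and T.~Schell,
\emph{Construction algorithms for plane nets in base $b$},
arXiv:1506.03201.

\bibitem{Reading}
N.~Reading,
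\emph{On the structure of Bruhat order},
Ph.D. thesis, University of Minnesota, 2002.

\end{thebibliography}

\end{document}
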